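\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\k{\Bbbk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ot}{\otimes}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oW}{\overline{W}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Matrices and the Lie bialgebra of string topology]
{Quantizing the Lie bialgebra\\ of string topology with matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Chen, Eshmatov and Gan quantized a Lie bialgebra attached to the free loop
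space of a simply-connected closed manifold. We give a shorter construction.
The DG Hopf algebra consists of traces of matrices over a Weyl algebra, and its
coproduct is restriction to diagonal blocks. It is free over $\k[h]$. On
homology we obtain a quantization in the sense of those authors, but our method
does not give flatness there in general.
\end{abstract}

\section{Introduction}

Fix a closed, oriented, simply-connected smooth manifold $M$, with free loop
space $LM$. The \emph{reduced equivariant homology} of $LM$ is its rational
$S^1$-equivariant homology relative to one constant loop. Chen, Eshmatov and Gan
\cite{CEG} made this space into a Lie bialgebra and quantized it. The purpose of
this note is to simplify their construction.

The subject begins with curves on a surface, for which Goldman \cite{Go} found
a bracket, and Turaev \cite{Tu} a cobracket and a quantization. Chas and Sullivan
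\cite{CS} extended the Lie bialgebra to higher dimensions. For the necklace
Lie algebra of a quiver \cite{Gi}, Schedler \cite{Sc} defined a Hopf algebra by
skein relations among necklaces with heights, with a coproduct given by
colorings. The paper \cite{CEG} adds a differential to this presentation. It checks
that the differential preserves the relations, and refers to \cite{Sc} for the
PBW theorem and for much of the Hopf structure. The later treatments
\cite{CEH,CHLZ} are also combinatorial.

Here is the result, which is \cite[Theorem 1]{CEG} together with its chain-level
form (cf.\ Theorems \ref{thm:lie} and \ref{thm:hopf} below).

\begin{theorem}\label{thm:main}
{\sf (i)} Let $V$ be a counital, coaugmented, simply-connected DG open Frobenius
algebra over a field $\k$ of characteristic $0$. Its reduced cyclic complex $L$
is naturally an involutive DG Lie bialgebra, and is quantized by a DG Hopf algebra
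$A$ that is free over $\k[h]$. The reduced cyclic homology $H=H_*(L)$ is an
involutive Lie bialgebra, and some Hopf algebra over $\k[h]$ quantizes it.

{\sf (ii)} The chains on $M$ have a model $V$ of this kind over $\Q$, for which $H$
is, up to a shift, the reduced equivariant homology of $LM$. Hence {\sf (i)} applies
to that homology.
\end{theorem}

We define $A$ inside a product of Weyl algebras, so no relations are imposed on
it. The differential is checked on one commutation relation. The PBW theorem is the
linear independence of products of traces. The coproduct is the Harish-Chandra
projection onto block diagonal matrices, which is multiplicative and coassociative
for formal reasons. The Jacobi, co-Jacobi and Drinfeld identities, and their
compatibility with the differential, are then read off from $A$.

The closest earlier work is \cite[\S3.4]{Sc} and Ginzburg--Schedler \cite{GS}. They
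represent the quiver algebra by differential operators on matrices, note that these
representations are asymptotically faithful, and point out that this gives PBW.
Their coproducts are still defined and verified combinatorially. For skein algebras
of surfaces, G\'omez Garc\'ia \cite{GG} obtains Turaev's coproduct from parabolic
restriction, and our coproduct is a Weyl algebra counterpart of that idea. The
differential is of the familiar BRST type \cite{KS}. The use of the odd trace for odd
pairings goes back to Barannikov \cite{Ba}.

One limitation must be stated. We use the definition of quantization in
\cite{CEG}, which does not ask for flatness. To quantize $H$, \cite[\S4.6]{CEG} takes
the homology of the DG Hopf algebra. That step needs the homology to have no
$h$-torsion. This is not shown there, since the PBW isomorphism is not shown to
respect differentials, and we cannot show it either. We prove that $H_*(A)$ is a flat
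quantization whenever it is torsion-free. In the remaining case we meet the
definition with a first-order construction, which is not flat and is a much weaker
object. If a \emph{flat} quantization of $H$ is wanted for every $V$, we have no
elementary proof. Remark \ref{rem:EK} deduces it from the Etingof--Kazhdan theorem,
which is used nowhere else.

Section \ref{sec:loop} recalls the model of $LM$. Section \ref{sec:lie} defines the
bracket and the cobracket. Section \ref{sec:quant} constructs $A$ and completes the
proofs.

\section{Reduced equivariant homology}\label{sec:loop}

\subsection{Necklaces}
Commutators are graded, and maps and tensors obey the Koszul rule. In an exponent
of $-1$, an element stands for its degree.

\begin{definition}\label{def:frob}
A counital \emph{DG open Frobenius algebra} of degree $m$ is a cocommutative DG
coalgebra $(V,d,\Delta_V,\varepsilon)$ with an associative, commutative product $\mu$,
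a chain map of degree $-m$, such that
$$\Delta_V\mu=(1\ot\mu)(\Delta_V\ot1)=(\mu\ot1)(1\ot\Delta_V).$$
For a product of this degree, commutativity means $\mu\circ\flip=(-1)^m\mu$. We call
$V$ \emph{coaugmented and simply-connected} if $V_0$ is spanned by a group-like
element $e$, and $V_i=0$ for $i=1$ and for $i<0$.
\end{definition}

Fix such a $V$. Let $W$ be $V$ with degrees lowered by one, and let $s:V\to W$ be the
shift. Elements of $W$ are called \emph{letters}. Put
$$b_1=-sds^{-1},\qquad b_2=(s\ot s)\Delta_Vs^{-1},\qquad
\omega=\varepsilon\mu\,(s^{-1}\ot s^{-1}).$$
Then $b=b_1+b_2$ extends to the cobar differential on the tensor algebra $T(W)$, and
\begin{gather}
\omega\circ\flip=-(-1)^m\omega,\qquad \omega(b_1\ot1+1\ot b_1)=0,\label{eq:om1}\\
(1\ot\omega)(b_2\ot1)+(\omega\ot1)(1\ot b_2)=0.\label{eq:om2}
\end{gather}
Here \eqref{eq:om1} says that $\varepsilon\mu$ is a commutative chain map. Applying the
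counit to the identities in Definition \ref{def:frob} shows that the two terms of
\eqref{eq:om2} are $(-1)^ms\mu(s^{-1}\ot s^{-1})$ and its negative.

Let $\oW=s(\ker\varepsilon)$, which lies in positive degrees, and write $e$ also for
$se$. For $a\in\oW$ we have
\begin{equation}\label{eq:red}
ba=\bar ba+[e,a],
\end{equation}
where $\bar b$ is the cobar differential of the reduced coalgebra $V/\k e$. Let $L$ be
the space $\bigoplus_{n\ge1}(\oW^{\ot n})_{\mathbb Z/n}$ of cyclic words, or
\emph{necklaces}, with degrees lowered by $m-2$ and with differential induced by
$\bar b$. We write $|w|$ for the necklace of a word $w$. The empty necklace is zero.
Cyclic symmetrization identifies $L$ with the Connes complex of $V/\k e$, shifted by
$m-1$. So $H=H_*(L)$ is the \emph{reduced cyclic homology} of $V$, with the shift used
in \cite{CEG}.

\subsection{The model of a manifold}
Let $m=\dim M$. We quote two standard theorems.

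Lambrechts and Stanley \cite[Theorem 1.1]{LS} show that $M$ has a finite dimensional
commutative DG model $P$ over $\Q$, with $P^0=\Q$ and $P^1=0$, and a functional $\int$
on $P^m$, zero on boundaries, for which the pairing $\int xy$ is nondegenerate. This
pairing identifies $P$ with a shift of $V=P^*$ as a DG bimodule. The transported
product and the dual coproduct make $V$ an algebra as in Definition \ref{def:frob}.

Jones \cite[Theorem A]{Jo} shows that $H^*_{S^1}(LM;\Q)$ is naturally the negative cyclic
homology of the cochains on $M$, and hence of $P$. This is the cohomology of
$(C(P)[u],b+uB)$, where $C(P)$ is the normalized Hochschild complex, $B$ is Connes'
operator and $\deg u=2$.

\begin{proposition}\label{prop:loop}
For $V=P^*$, the reduced equivariant homology of $LM$ in degree $j$ is $H_{j+2-m}$.
\end{proposition}

\begin{proof}
Let $T$ be the span of the nonempty words in the shifted augmentation ideal of $P$, and
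let $t$ be the cyclic rotation. Remove from $C(P)[u]$ the summand $\Q[u]$ that belongs to
the constant loop. Separate the chains that begin with $1$ from the others. What remains
is the total complex of
$$T\xrightarrow{\,1-t\,}T\xrightarrow{\,\sum t^i\,}uT\xrightarrow{\,1-t\,}uT
\xrightarrow{\,\sum t^i\,}u^2T\longrightarrow\cdots$$
(cf.\ \cite[\S2.1]{Lo}). In characteristic $0$ this row is exact except at the first
term. Each total degree is finite dimensional, because $P^1=0$. So the total complex is
quasi-isomorphic to the subcomplex of cyclic invariants in the bar complex $T$. Its dual
is the complex of necklaces.
\end{proof}

\section{Lie bialgebra}\label{sec:lie}

\subsection{Construction of the Lie bialgebra}
We keep track of signs by the usual device. After multiplying graded variables by
elements of an auxiliary graded-commutative ring $\Lambda$, one may assume that they have
degree $0$. A multilinear formula for such variables determines the general one, with all
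its Koszul signs. For letters of degree $0$, necklaces and the scalars
$\omega(a,c)\in\Lambda$ have the parity of $m$, and $\omega(c,a)=-(-1)^m\omega(a,c)$.

For such letters, with indices read cyclically, set
\begin{align}
\{|a_1\cdots a_n|,|c_1\cdots c_p|\}
 &=\sum_{i,j}\omega(a_i,c_j)\,|a_{i+1}\cdots a_{i-1}c_{j+1}\cdots c_{j-1}|,\label{eq:br}\\
\delta|a_1\cdots a_n|
 &=\sum_{i\ne j}\omega(a_i,a_j)\,|a_{i+1}\cdots a_{j-1}|\ot|a_{j+1}\cdots a_{i-1}|.\label{eq:co}
\end{align}
These are the operations of \cite{CEG}. They are natural in $V$ and have degrees $0$ and
$2(2-m)$.

\begin{theorem}\label{thm:lie}
$(L,\{\,,\,\},\delta)$ is a DG Lie bialgebra. It is involutive, that is,
$\{\,,\,\}\circ\delta=0$.
\end{theorem}

Only involutivity needs a separate argument. The other axioms are obtained in
\S\ref{ss:limit}, and nothing before that point uses them.

\subsection{Proof of the involutivity}
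We argue as in \cite[\S2.4]{Sc}. The terms of $\{\,,\,\}\delta(x)$ correspond to the ways
of writing the necklace $x$ as $|a_iPa_kQa_jRa_lS|$, with words $P,Q,R,S$. Such a term is
$\omega(a_i,a_j)\omega(a_k,a_l)\,|QPSR|$. Replacing $(i,k,j,l)$ by $(k,j,l,i)$ permutes the
terms and does not change $|QPSR|$. It turns the coefficient into
$$\omega(a_k,a_l)\omega(a_j,a_i)=-(-1)^m\omega(a_k,a_l)\omega(a_i,a_j)
=-\omega(a_i,a_j)\omega(a_k,a_l).$$
So the sum equals its own negative. \qed

\section{Quantization of the Lie bialgebra}\label{sec:quant}

\subsection{Construction of the Hopf algebra}
Let $h$ have degree $2(m-2)$.

\begin{definition}[\cite{CEG}]\label{def:quant}
A (DG) Hopf algebra $A$ over $\k[h]$ \emph{quantizes} a (DG) Lie bialgebra $\mathfrak g$
if there is an isomorphism $A/hA\cong U(\mathfrak g)$ of (DG) Hopf algebras such that
$\Delta\hat x-\Delta^{\op}\hat x\equiv h\,\delta(x)$ modulo $h^2$ for every lift
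$\hat x\in A$ of an element $x\in\mathfrak g$.
\end{definition}

We need a ring $K\supset\k[h]$ and a $K$-algebra $R$, with a trace $\tau:R\to K$ of degree
$2-m$ and an element $\Omega_R\in R\ot R$ of degree $m-2$.
\begin{itemize}
\item For even $m$, let $K=\k[\hbar^{\pm1}]$ with $\hbar^2=h$. Let $R$ be the algebra of
$(1|1)$ supermatrices over $K$, with matrix units $r_{ij}$ of degree $i-j$, for
$i,j\in\{0,1\}$. Put $\tau=\hbar^{-1}\mathrm{str}$ and
$\Omega_R=\hbar\sum(-1)^jr_{ij}\ot r_{ji}$, which is $\hbar$ times the flip.
\item For odd $m$, let $K=\k[h^{\pm1}]$ and $R=K\oplus K\xi$, with $\deg\xi=m-2$ and
$\xi^2=-h/2$. Put $\tau(1)=0$, $\tau(\xi)=1$ and $\Omega_R=\xi\ot1-1\ot\xi$.
\end{itemize}
Let $E_N=\mathrm{Mat}_N(R)$, with matrix units $e_{ij}$. Extend $\tau$ to $E_N$ by summing
over the diagonal, and put $\Omega=\sum(e_{ij}\ot e_{ji})\Omega_R$. In both cases
$\tau(e_{ii})=0$ and $\flip(\Omega)=(-1)^m\Omega$. A superscript will indicate the tensor
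factor in which a matrix is placed, and $\mult$ denotes multiplication.

\begin{lemma}\label{lem:flip}
For $x,y\in\Lambda\ot E_N$ of degree $0$, we have $x^1\Omega=\Omega x^2$ and
$$(\tau\ot\tau)(\Omega x^1y^2)=(-1)^m\tau(xy),\qquad
\mult(\Omega x^1y^2)=(-1)^mh\,\tau(x)\,y .$$
\end{lemma}

\begin{proof}
Summing over matrix indices reduces this to $N=1$. For even $m$ these are the standard
properties of the flip. For odd $m$, the first identity follows from
$\xi^1\Omega=-h/2-\xi\ot\xi=-\Omega(1\ot\xi)$. Write $x=\lambda+\nu\xi$ and
$y=\lambda'+\nu'\xi$ with $\nu,\nu'$ odd, so that $\tau(x)=-\nu$. Both sides of the second
identity equal $\lambda\nu'+\nu\lambda'$. The third follows from $\xi x-x\xi=h\nu$.
\end{proof}

Let $\cW_N$ be the $K$-algebra generated by the entries, in a $K$-basis of $E_N$, of
matrices $X_a\in\cW_N\ot E_N$. These depend linearly on $a\in W$, have the degree of $a$,
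and are subject to
\begin{equation}\label{eq:weyl}
[X_a^1,X_c^2]=\Omega\,\omega(a,c).
\end{equation}
By the symmetries of $\Omega$ and $\omega$, this is the Weyl algebra of a graded
skew-symmetric, possibly degenerate, form on the free $K$-module $W\ot E_N^*$. So ordered
products of entries form a basis, and $\gr\cW_N$ is free graded-commutative. Note that
$\cW_0=K$. For a word $w=a_1\cdots a_n$, put $X_w=X_{a_1}\cdots X_{a_n}$.

For a permutation $\sigma\in S_n$, let $\tau_\sigma:E_N^{\ot n}\to K$ multiply the factors
along each cycle of $\sigma$, apply $\tau$ to each product, and multiply the results. The
order of the cycles affects only the sign. A \emph{monomial} is a sequence
$$Y=\bigl(\tau_\sigma(X^1_{a_1}X^2_{a_2}\cdots X^n_{a_n})\bigr)_{N\ge0}\in\prod_N\cW_N .$$
Thus matrices are multiplied along the cycles, while their entries are multiplied in the
order $1,\dots,n$. We call $i$ the \emph{height} of $a_i$.

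\begin{definition}
$A$ is the $\k[h]$-span of the monomials whose letters all lie in $\oW$, including the
empty monomial $1$. Those with at most $n$ letters span $F_nA$.
\end{definition}

\begin{theorem}\label{thm:hopf}
$A$ is a DG Hopf algebra that quantizes $L$, and $A\cong U(L)[h]$ as a $\k[h]$-module.
\end{theorem}

All our computations rest on one rule. To \emph{contract} two letters $a,c$ of a monomial
is to replace $X_a$ and $X_c$ by $\Omega\,\omega(a,c)$ in their two tensor factors. By
\eqref{eq:weyl}, exchanging two consecutive heights changes a monomial, apart from the
Koszul sign, by the contraction of the two letters. Lemma \ref{lem:flip} consists of
identities between multilinear maps on $E_N$, so it evaluates a contraction whatever the
other heights are. For letters of degree $0$ it gives
\begin{equation}\label{eq:rule}
\begin{aligned}
&\text{two cycles $aP$, $cQ$ become $\omega(a,c)$ times the cycle $PQ$;}\\
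&\text{one cycle $aPcQ$ becomes $h\,\omega(a,c)$ times the two cycles $P$, $Q$.}
\end{aligned}
\end{equation}
The remaining letters keep their order of heights. An empty cycle gives $\tau(1)=0$. The
rule also holds when $P$ and $Q$ contain constant matrices.

\subsection{Proof of the DG algebra}

\begin{lemma}
The formula $bX_a=X_{ba}$ defines a differential on the algebra $\cW_N$, and $A$ is a DG
subalgebra of $\prod_N\cW_N$.
\end{lemma}

\begin{proof}
Take homogeneous letters $a,c$, and write $b_2a=\sum a'\ot a''$. Applying $b$ to the left
side of \eqref{eq:weyl} gives $[X^1_{ba},X^2_c]+(-1)^a[X^1_a,X^2_{bc}]$. The part with $b_1$
vanishes by \eqref{eq:om1}. The part with $b_2$ expands into four sums. Two of them are
$$\sum X^1_{a'}\Omega\,\omega(a'',c)+(-1)^a\sum\Omega\,\omega(a,c')X^2_{c''}.$$
Since $X^1_{a'}\Omega=(-1)^{ma'}\Omega X^2_{a'}$, this equals $\Omega X^2_v$, where $v$ is the
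left side of \eqref{eq:om2} evaluated on $a\ot c$. So it vanishes. The other two sums are
$-(-1)^{ac}$ times the same expression with $a,c$ and the two tensor factors exchanged.
Hence $b$ is a well-defined derivation, and $b^2X_a=X_{b^2a}=0$.

A product of monomials is a monomial, so $A$ is a subalgebra. If $Y\in A$ is a monomial,
then $bY$ is a sum of monomials. By \eqref{eq:red}, those that contain the letter $e$ come
from replacing one letter $a$ by $[e,a]$. In each of them, move $e$ to the lowest height.
The resulting contractions remove $e$, so they lie in $A$ by \eqref{eq:rule}. In the terms
that remain, $e$ is inserted twice in each gap of each cycle, with opposite signs. These
cancel, so $bY\in A$.
\end{proof}

\subsection{The PBW property}
Let $\Sym_nL$ be the part of the symmetric algebra $\Sym L$ with exactly $n$ letters.

\begin{lemma}\label{lem:pbw}
We have $F_nA/F_{n-1}A\cong(\Sym_nL)[h]$. For $N\ge n$, the map
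$K\ot_{\k[h]}F_nA\to\cW_N$ is injective.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, a monomial with $n$ letters depends modulo $F_{n-1}A$ only on the product
of its necklaces. This gives a surjection $(\Sym_nL)[h]\to F_nA/F_{n-1}A$. By induction on
$n$, both claims follow once the symbol map $K\ot\Sym_nL\to\gr_n\cW_N$ is known to be
injective for $N\ge n$.

The source of this map is the space of $S_n$-coinvariants of $Z_n\ot\oW^{\ot n}$. Here $Z_n$
is the free $K$-module on the products of necklaces in the labels $1,\dots,n$, each used
once, and these products are indexed by $\sigma\in S_n$. The target is the space of
coinvariants of $(E_N^{\ot n})^*\ot W^{\ot n}$, and the map is induced by
$\sigma\mapsto\tau_\sigma$. Coinvariants are exact in characteristic $0$, so it suffices that
the $\tau_\sigma$ be linearly independent. Given $\sigma$, take $r_i\in R$ equal to $1$, except
for one index in each cycle, where $\tau(r_i)$ is a unit. On $\bigotimes_ie_{i,\sigma(i)}r_i$
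the functional $\tau_\sigma$ takes a unit value, and all the others vanish.
\end{proof}

In particular $A$ is free over $\k[h]$. Since all the modules involved are free, an element
of $A\ot A$ is determined by its images in the algebras $\cW_N\ot_K\cW_{N'}$. The same holds
for three factors.

\subsection{Proof of the DG coalgebra and the Hopf identity}
Cut the matrices of size $N+N'$ into blocks, with diagonal idempotents $p$ and $p'$. Call the
entries of $pX_ap'$ \emph{upper} and those of $p'X_ap$ \emph{lower}. By \eqref{eq:weyl}, an
$(i,j)$ entry can fail to commute only with a $(j,i)$ entry. So the diagonal blocks generate a
subalgebra $\cW_N\ot\cW_{N'}$ that commutes with the upper and lower entries. Moreover,
$\cW_{N+N'}$ has a basis of products $uxv$, where $u$ is a product of upper entries, $x$ of
diagonal block entries, and $v$ of lower entries. Define a linear map
$$\pi:\cW_{N+N'}\to\cW_N\ot\cW_{N'},\qquad
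\pi(uxv)=\begin{cases}x&\text{if }u=v=1,\\0&\text{otherwise.}\end{cases}$$
Give upper, diagonal block and lower entries the weights $1$, $0$ and $-1$. The relations and
$b$ preserve weight, and monomials lie in the subalgebra $\cW^0$ of weight zero.

\begin{lemma}\label{lem:hc}
The maps $\pi$ are coassociative, and $\pi$ is a homomorphism of DG algebras on $\cW^0$.
\end{lemma}

\begin{proof}
With three blocks, there is again a basis of products $uxv$, with $u$ above and $v$ below the
block diagonal. The factors of $u$ commute with one another, and so do those of $v$. Hence
both iterates of $\pi$ send $uxv$ to $x$ if $u=v=1$, and to $0$ otherwise.

Let $J$ be the left ideal generated by the lower entries, and put $J^0=J\cap\cW^0$. In weight
zero, $u=1$ if and only if $v=1$. So $\cW^0=(\cW_N\ot\cW_{N'})\oplus J^0$, and $\pi$ is the
projection along $J^0$. Lower entries commute with the first summand. Hence $J^0$ is a
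two-sided ideal of $\cW^0$, and $\pi$ is multiplicative.

Every term in the differential of a lower entry contains a lower entry and no upper one.
So $bJ\subset J$. On the diagonal blocks, $b$ differs from the differential of
$\cW_N\ot\cW_{N'}$ by the terms $pX_{a'}p'X_{a''}p$ and $p'X_{a'}pX_{a''}p'$. The entries of the
first lie in $J$. By \eqref{eq:weyl} and Lemma \ref{lem:flip}, the second is congruent modulo
$J$ to a multiple of $\tau(p)p'=0$. Thus $\pi$ commutes with $b$.
\end{proof}

To compute $\pi$ on a monomial $Y\in A$, write each $X_a$ as the sum of its four blocks, and
move the lower entries to the right. The result is Wick's formula: we sum over all ways of
contracting lower letters with upper letters of greater height so that no off-diagonal letter
is left. Evaluate the contractions one at a time by \eqref{eq:rule}. A term vanishes if one of
its final cycles contains both $p$ and $p'$. It also vanishes if a cycle has no letters, since
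$\tau(p)=\tau(p')=0$. Every other term is a multiple of $h^jY'\ot Y''$, where $Y',Y''\in A$ are
monomials and $j$ is the number of contractions that split a cycle.

This expression does not depend on $N$ or $N'$. By Lemma \ref{lem:pbw}, there is therefore a
unique map
$$\Delta:A\to A\ot_{\k[h]}A$$
that induces $\pi$ for all $N,N'$. By Lemma \ref{lem:hc}, it is a coassociative homomorphism of
DG algebras. The component $N=0$ is a counit $\epsilon$. Finally, $F_0A=\k[h]$ and
$\Delta F_nA\subset\sum_iF_iA\ot F_{n-i}A$. So the convolution series
$\sum_j(\epsilon-\mathrm{id})^{*j}$ is finite on each element. It is an antipode, and it
commutes with $b$.

\subsection{Proof of the quantization}\label{ss:limit}
For a nonempty word $w$ in $\oW$, put $\hat w=\tau(X_w)\in A$. By \eqref{eq:rule}, a monomial
with one cycle is independent of its heights modulo $h$. So $|w|\mapsto\hat w$ defines a map
$L\to A/hA$. It is injective by Lemma \ref{lem:pbw}. It is a chain map by \eqref{eq:red}, since
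moving $e$ within one cycle costs only terms in $hA$.

To compute $[\hat w,\hat w']$, move the letters of $w'$ below those of $w$, one exchange at a
time. Each exchange joins the two cycles, and modulo $h$ the sum is \eqref{eq:br}. Hence $L$ is
a DG Lie subalgebra of $A/hA$. The induced map $U(L)\to A/hA$ is an isomorphism. Indeed, filter
both sides by the number of letters. Then $\Sym L$ surjects onto $\gr U(L)$, and its composite
map to $\gr(A/hA)$ is bijective by Lemma \ref{lem:pbw}.

Next consider a nonzero term of $\Delta\hat w$ with $r$ contractions, of which $j$ split a
cycle. It has $1+j-(r-j)$ cycles. If $r\ge1$, then both $p$ and $p'$ occur in it, so it has at
least two cycles, and $2j\ge r+1$. Terms with $r\ge2$ are therefore divisible by $h^2$. For
$w=a_1\cdots a_n$ with letters of degree $0$, the terms with $r\le1$ give
$$\Delta\hat w\equiv\hat w\ot1+1\ot\hat w+
h\sum_{i<l}\omega(a_i,a_l)\,|a_{i+1}\cdots a_{l-1}|\ot|a_{l+1}\cdots a_{i-1}|\pmod{h^2}.$$
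So $L$ is primitive modulo $h$, and $A/hA\cong U(L)$ as DG Hopf algebras. Put
$D=\Delta-\Delta^{\op}$. As $U(L)$ is cocommutative, $D(A)\subset h(A\ot A)$. Hence for $x\in L$
the class of $D\hat x$ modulo $h^2$ does not depend on the lift $\hat x$. By the last display
and \eqref{eq:co}, it is $h\,\delta(x)$.

The remaining axioms now follow by Drinfeld's argument \cite{Dr}. The map $D$ is skew-symmetric
and commutes with $b$, so the same is true of $\delta$. Coassociativity implies that the cyclic
sum of $(D\ot1)D$ is zero, and division by $h^2$ gives the co-Jacobi identity. Dividing
$D(yz)=D(y)\Delta(z)+\Delta^{\op}(y)D(z)$ by $h$ gives
$$\delta\{x,y\}=[\delta x,\,y\ot1+1\ot y]+[x\ot1+1\ot x,\,\delta y].$$
This proves Theorems \ref{thm:lie} and \ref{thm:hopf}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
{\sf (i)} The statements about $L$ are Theorems \ref{thm:lie} and \ref{thm:hopf}. By the
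K\"unneth formula over $\k$, the homology $H$ is an involutive Lie bialgebra. Symmetrization
$\Sym L\to U(L)$ is an isomorphism of complexes, so $H_*(U(L))=U(H)$.

Suppose first that $H_*(A)$ is torsion-free over $\k[h]$. The K\"unneth formula over $\k[h]$
then makes it a Hopf algebra. The exact sequence
$0\to A\xrightarrow{h}A\to U(L)\to0$ gives $H_*(A)/hH_*(A)=U(H)$. Each cycle $x\in L$ then
lifts to a cycle $\hat x\in A$, and $D\hat x/h$ is a cycle that lifts $\delta(x)$. So $H_*(A)$
is a flat quantization of $H$. The same sequence shows that $H_*(A)\to U(H)$ is not onto if
$H_*(A)$ has $h$-torsion.

In general, let $U^+$ be the augmentation ideal of $U(H)$, and put
$$A'=U(H)[h]\big/h^2U^+[h],\qquad
\Delta x=x\ot1+1\ot x+\tfrac h2\,\delta(x)\quad(x\in H).$$
By the Drinfeld identity, $\Delta$ extends to an algebra map $A'\to A'\ot_{\k[h]}A'$. Both of its
iterates send $x$ to $x^1+x^2+x^3+\frac h2(\delta^{12}+\delta^{13}+\delta^{23})(x)$, so it is
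coassociative. The counit of $U(H)$ is a counit for $\Delta$. The antipode of $U(H)$ is an
antipode, because $\mult\circ\delta=\frac12\{\,,\,\}\circ\delta=0$. Thus $A'$ is a Hopf algebra
over $\k[h]$, and it satisfies Definition \ref{def:quant}.

{\sf (ii)} Apply {\sf (i)} to $V=P^*$ and use Proposition \ref{prop:loop}. \qed

\begin{remark}\label{rem:EK}
A quantization of $H$ that is free over $\k[h]$ always exists, by a much deeper theorem.
Etingof and Kazhdan \cite{EK} (see also \cite[\S5]{Se}) give universal formulas that make
$(\Sym\mathfrak g)[[h]]$ a quantization of any Lie bialgebra $\mathfrak g$ in super vector spaces.
On each symmetric power, the coefficient of $h^n$ in each structure map is a finite linear
combination of composites of permutations, brackets and $n$ cobrackets. Grade $H$ and its tensor
powers by the sum of the degrees of the letters, which is never negative. The bracket and the
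cobracket lower this sum by $m-2$, and both vanish if $m\le3$. So for $\mathfrak g=H$ all the
series terminate, and $(\Sym H)[h]$ is the required Hopf algebra. We do not know whether $H_*(A)$
is always torsion-free, which would make this appeal to \cite{EK} unnecessary.
\end{remark}

\end{document}
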